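\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zz}{\mathbf Z}\newcommand{\Rr}{\mathbf R}
\newcommand{\Ff}{\mathbf F}\newcommand{\Aa}{\mathbf A}
\newcommand{\Pp}{\mathbf P}\newcommand{\Gm}{\mathbf G_m}
\newcommand{\eps}{\varepsilon}\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}\newcommand{\what}{\widehat}
\DeclareMathOperator{\Kl}{Kl}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On algebraic twists of $\GL_3\times\GL_2$ coefficients with composite moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
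Let $q$ be squarefree with a prime factor of size $q^{4/5}$. We prove the bound $X^{1/2}q^{6/5+o(1)}$ for sums of length $X\le q^3$ of $\GL_3\times\GL_2$ Rankin--Selberg coefficients twisted by trace functions modulo $q$. This squares the saving obtained by Lin and Michel, removes their goodness hypothesis, and raises the level of distribution from $15/52$ to $5/17$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi$ be a Hecke--Maass cusp form for $\SL_3(\Zz)$, and let $f$ be a holomorphic or Maass Hecke eigencuspform for $\SL_2(\Zz)$. Their Rankin--Selberg $L$-function is
$$L(\varphi\times f,s)=\sum_{n\ge1}\frac{\lambda(n)}{n^s},\qquad \lambda(n)=\sum_{\substack{m,r\geq 1\\ mr^2=n}}\lambda_\varphi(m,r)\lambda_f(m).$$
Let $K$ be a function of period $q$, typically the trace function of an $\ell$-adic sheaf, and let $V$ be smooth and supported in $[1/2,2]$. One wants to improve on the trivial bound $X^{1+o(1)}$ for
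$$S_V(K;X)=\sum_{n\ge1}\lambda(n)K(n)V\Big(\frac nX\Big).$$

\subsubsection*{The convexity and arithmetic progression ranges}
Two lengths matter most. A power saving at $X=q^3$ for a Dirichlet character gives a subconvex bound. A power saving at $X=q^{5/2}$ for the normalized hyper-Kloosterman sum $\Kl_6(an;q)$ takes the level of distribution of $\lambda$ past the value $2/7$ given by Deligne's bound. For prime $q$, the first length was passed by Sharma \cite{Sh} for characters. Lin, Michel and Sawin \cite{LMS} reached $X=q^{11/4+\delta}$ for a class of sheaves which they call good.

\subsubsection*{Composite moduli}
Sun and Yu \cite{SY} treated characters modulo a product $q=q_0q_1$ of two primes. Lin and Michel \cite{LM} treated $K=K_0K_1$, where $K_0$ comes from a good sheaf modulo $q_0$ and $K_1$ is bounded and $q_1$-periodic. For $q_0=q^{4/5+o(1)}$ and $q^{12/5}\le X\le q^3$, their second main theorem gives
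\begin{equation}\label{old}
S_V(K;X)\ll X^{3/4}q^{3/5+o(1)}.
\end{equation}
They deduce the level of distribution $15/52=2/7+1/364$. The subconvex exponent given by \eqref{old} is $27/20$, as in the $t$-aspect \cite{LS} and the depth aspect \cite{KuMS}. The sequel \cite{LM2} deals with $\GL_3$. We prove the following.

\begin{theorem}\label{main}
Let $q=q_0q_1$ be squarefree, with $q_0$ prime and $q_0\ge q^{3/4}$. Let $K_0$ be the trace function of a middle extension sheaf $\mc F$ on $\Aa^1_{\Ff_{q_0}}$ which is pure of weight $0$, geometrically irreducible and not geometrically constant. Let $K_1$ be any function of period $q_1$ with $|K_1|\le1$. For $0<\eps<1/100$ and $X\le q^{3+\eps}$ we have
\begin{equation}\label{new}
S_V(K_0K_1;X)\ll q^{\eps}X^{1/2}\Big(q_0^{3/2}+\frac{q^2}{q_0}\Big).
\end{equation}
The implied constant depends only on $\eps,\varphi,f$, the conductor of $\mc F$, and bounds for finitely many derivatives of $V$.
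\end{theorem}

\begin{remark}
For $q_0=q^{4/5+o(1)}$ the bound is $X^{1/2}q^{6/5+o(1)}$. The geometric mean of this and of the trivial bound is \eqref{old}. The sheaf need not be good, or even Fourier.
\end{remark}

\begin{corollary}\label{subconvex}
Let $q$ be squarefree with a prime factor $q_0=q^{4/5+o(1)}$, and let $\chi$ be a primitive character modulo $q$. Then
$$L(\varphi\times f\times\chi,1/2)\ll_{\varphi,f} q^{6/5+o(1)}.$$
\end{corollary}

\begin{corollary}\label{ap}
For the same moduli, $(a,q)=1$ and $X\ge q^3$, we have
$$\sum_{n\equiv a\bmod q}\lambda(n)V\Big(\frac nX\Big)\ll_{\varphi,f,V} X^{1/2}q^{7/10+o(1)}.$$
For every $\eta>0$ this is $O((X/q)^{1-\delta})$, with $\delta=\delta(\eta)>0$, whenever
$$q\le X^{5/17-\eta}=X^{2/7+1/119-\eta}.$$
\end{corollary}

\begin{remark}
The bound \eqref{new} is non-trivial in the same range $X\ge q^{12/5+\delta}$ as \eqref{old}. We do not reach the Weyl-type bound $X^{1/2}q^{1+o(1)}$, which would give the level $1/3$. Unlike \cite{LM}, we do not make the dependence on $V$ explicit.
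\end{remark}

\subsubsection*{Principle of the proof}
We do not use a delta symbol. We write $S_V(K;X)$ as a Rankin--Selberg period, by a variant of the generalized Birch lemma \cite{KMS}. We then apply Cauchy--Schwarz on $\GL_3$ and count near returns of the $\SL_2$-orbit. This strategy goes back to Iwaniec and Sarnak \cite{IS} and was developed in higher rank by Marshall \cite{Ma}, Nelson \cite{Ne}, and Hu and Nelson \cite{HN}. As in \cite{HB,LM}, the factorisation of $q$ replaces an amplifier. The prime $q_0$ goes into the level, at a cost $q_0^3$, while $q_1$ produces about $q_1^4$ returns.

Each return carries a matrix of size $q_0+1$, whose entries are close relatives of the correlation sums in \cite{LMS}. The main point is that its operator norm is generically $q_0^{-1+o(1)}$. We obtain some cancellation in a fourth moment from a degeneration argument, and improve it using the integrality of weights. The passage from mean values to stratifications follows an idea of Xu \cite{Xu}, in the form used in \cite{FKMS}.

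Throughout, $A\lesssim B$ means that $A\ll_{\eps'}q_0^{\eps'}B$ for every $\eps'>0$. Finite Fourier transforms are unitary: $\what K(n)=q^{-1/2}\sum_xK(x)e(nx/q)$.

\section{Proof of Corollaries \ref{subconvex} and \ref{ap}}

Corollary \ref{subconvex} follows from the approximate functional equation and Theorem \ref{main} for a Kummer sheaf. Before proving Corollary \ref{ap} we record some standard facts.

Since $\varphi\boxtimes f$ is automorphic \cite{KS}, we have $\sum_{n\le X}|\lambda(n)|^2\ll X^{1+o(1)}$. The six local roots at a prime $\varpi$ are at most $\varpi^{5/14+7/64}$ \cite{Kim}, and this exponent is below $1/2$. Let $\lambda^-$ be the Dirichlet inverse of $\lambda$. For $m\mid q$ we get
\begin{equation}\label{euler}
\sum_{(n,m)=1}\lambda(n)G(n)=\sum_{c\mid m^6}\lambda^-(c)\sum_n\lambda(n)G(cn),\qquad \sum_{c\mid m^\infty}\frac{|\lambda(c)|+|\lambda^-(c)|}{c^{1/2}}\lesssim1.
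\end{equation}

For $d\mid q$ let $\mc V_d$ be the span of the primitive characters modulo $d$. For $d$ prime it consists of the functions that vanish at $0$ and have sum zero. In general it is the tensor product of these spaces. For $K\in\mc V_d$, the functional equations of the twisted $L$-functions give
\begin{equation}\label{fe}
S_V(K;X)=X^{1/2}\sum_\pm\sum_{n\ge1}\frac{\ov{\lambda(n)}}{n^{1/2}}\check K(\pm n)V_\pm\Big(\frac{nX}{d^6}\Big).
\end{equation}
Here $y^jV_\pm^{(j)}(y)\ll_{j,A}(1+y)^{-A}$, and $K\mapsto\check K$ is the isometry $\chi\mapsto\eps_\chi^6\ov\chi$, with $\eps_\chi$ the normalized Gauss sum. If the mean square of $K$ is $\lesssim1$, then Cauchy--Schwarz gives
\begin{equation}\label{convex}
S_V(K;X)\lesssim X^{1/2}(d^6/X+d)^{1/2}.
\end{equation}

Now put $K_d(n)=d^{-1/2}\sum_{\chi}\chi(\bar an)$, the sum being over the primitive characters modulo $d$. By \eqref{euler}, the sum in Corollary \ref{ap} equals
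$$\frac1{\phi(q)}\sum_{d\mid q}d^{1/2}\sum_{\substack{c\mid(q/d)^6\\ c\le 2X}}\lambda^-(c)\,S_V(K_d(c\,\cdot);X/c).$$
It suffices to bound each inner sum by $(X/c)^{1/2}q^{6/5+o(1)}$. If $d\mid q_1$, this follows from \eqref{convex}, as $d^3\le q_0$.

If $q_0\mid d$ we apply \eqref{fe}. The dual length is $d^6c/X\le q^6/X\le q^3$. The dual function is a product over the primes $\varpi\mid d$ of functions supported on units, where they equal $(1-\varpi^{-1})\Kl_6(c_\varpi n;\varpi)-\varpi^{-7/2}$ for certain units $c_\varpi$. So it is a multiple, of size $\lesssim1$, of a function as in Theorem \ref{main}, up to an error $\lesssim q_0^{-5/2}$ which we estimate trivially. A dyadic partition and Theorem \ref{main} for the dual of $\varphi$ finish the proof.\qed

\section{Proof of Theorem \ref{main}}

\subsection{First transformations}
Write $p=q_0$, which we may assume to be large. Put $Q=q_1q^{\eps/3}$, so that $Q\le p^{3/8}$ and $X\le(pQ)^3$. Let $t$ be the trace function of $\mc F$ on its lisse locus in $\Gm$, extended by zero. Define $K_0^\flat\in\mc V_p$ by
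\begin{equation}\label{flat}
K_0^\flat(0)=0,\qquad K_0^\flat(x)=\frac1p\sum_{x'\ne0}\big(t(x)-t(x')\big)\quad(x\neq0).
\end{equation}
By Deligne's theorem \cite{De}, $\sum_{x\bmod p}|K_0(x)-K_0^\flat(x)|^2\ll1$. So replacing $K_0$ by $K_0^\flat$ costs $\lesssim X^{1/2}(X/p+1)^{1/2}$, which is acceptable.

Write $n=mn'$ with $m\mid q_1^\infty$ and $(n',q_1)=1$. As a function of the unit $n'$, $K_1(mn')$ is a sum over $d\mid q_1$ of elements of $\mc V_d$ of size $\lesssim1$. We remove the condition $(n',q_1/d)=1$ by \eqref{euler}. These steps only dilate $\mc F$ and shorten $X$. We rename $d$ as $q_1$ and keep the value of $Q$. It then suffices to prove
\begin{equation}\label{goal}
|S_V(K;X)|^2\lesssim Xp^3T,\qquad T:=1+Q^4/p,
\end{equation}
for $K=K_0^\flat K_1$ with $K_1\in\mc V_{q_1}$, $|K_1|\le1$ and $q_1\le Q$. From now on $q=pq_1$.

The bound \eqref{goal} is trivial for $X\le p^3$, and it follows from \eqref{convex} for $X\ge p^3q_1^6$. Thus, with
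$$N=q_1^2,\qquad B=X^{1/3}/p,\qquad Y=B^{3/2}q_1^{1/2},\qquad \Delta=q_1p^{-3/8},$$
we may assume that $1\le B\le\min(N,Q)$. We then have
\begin{equation}\label{ineq}
\Delta\le1\le Y,\qquad \frac{\Delta Y}N,\ \frac{\Delta q_1}Y\le T^{3/8},\qquad \frac{N^2}p\cdot\frac{\Delta Y}N\le T,\qquad \frac{B^3}N,\ \frac YN\le Q^2.
\end{equation}

\subsection{A period integral}
We view automorphic forms of level one on $\GL_n(\Rr)$ as functions of the lattice $g^{-1}\Zz^n$, invariant under homotheties. Let $\mathrm n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. In the representation generated by $f$, choose a weight vector
$$f(g)=\sum_{n\ne0}\frac{\lambda_f(|n|)}{|n|^{1/2}}W_f(\diag(n,1)g),\qquad W_f(\mathrm n(x)g)=e(-x)W_f(g),$$
such that $W_f$ is non-zero on $\SL_2(\Rr)$. Fix a smooth function $W_1$ on $\SL_2(\Rr)$, compactly supported modulo $\mathrm n(\Rr)$, with $W_1(\mathrm n(x)g)=e(x)W_1(g)$ and $\int_{\mathrm n(\Rr)\backslash\SL_2(\Rr)}W_1W_f=1$. Put $W(y^{1/2}g)=y^{1/2}V(y)W_1(g)$ for $y>0$ and $g\in\SL_2(\Rr)$, and $W=0$ on matrices of negative determinant.

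The Kirillov model of a generic unitary representation of $\GL_3(\Rr)$ contains all such compactly supported functions, and the corresponding smooth vector depends continuously on the function \cite[Prop.~5]{Ja}. So the representation generated by $\varphi$ contains a smooth form $F$ of level one such that, for $\det g>0$,
\begin{equation}\label{whit}
F\begin{pmatrix}g&u\\0&1\end{pmatrix}=\sum_{\gamma\in\mathrm n(\Zz)\backslash\SL_2(\Zz)}\sum_{n,r\ge1}\frac{\lambda_\varphi(n,r)}{nr}W(\diag(nr,r)\gamma g)\,e((0,r)\gamma u).
\end{equation}
Each Sobolev norm of $F$ is bounded in terms of finitely many derivatives of $V$.

The Fourier transform and the inversion $x\mapsto\bar x$ are unitary on $\mc V_q$. So there is a unique $\kappa\in\mc V_q$, of the same norm as $K$, with
\begin{equation}\label{kappa}
K(n)=\frac1q\sum_{a,b\in(\Zz/q\Zz)^\times}\what\kappa(\bar a)e\Big(\frac{n\bar b-ab}q\Big)=q^{-1/2}\sum_{t\bmod q}\kappa(t)\Kl_3(-nt;q).
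\end{equation}
It factors as $\kappa(t)=\kappa_0(\bar q_1^{\,3}t)\kappa_1(t)$. Here $\kappa_0$ is attached to $K_0^\flat$ by \eqref{kappa} modulo $p$, and $\kappa_1\in\mc V_{q_1}$ has mean square at most $1$.

For a lattice $L$, write $\det_L$ for the determinant divided by the covolume of $L$. Let $L\subset\Rr^2$, and let $u\in q^{-2}L/L$ have exact order $q^2$. Choose $u^\perp\in q^{-1}L/L$ with $\det_L(q^2u,qu^\perp)\equiv1\bmod q$, and set
$$\Lambda(L,u)=L+\Zz(u,1)\subset\Rr^3,\qquad \Psi(L,u)=q^{-1/2}\sum_{t\bmod q}\kappa(t)f\big(L+\Zz(u+tu^\perp)\big).$$
These do not depend on the choice of $u^\perp$.

\begin{lemma}\label{period}
With $L$ running over the lattices of covolume $X$, we have
$$\mc P:=\int\sum_uF(\Lambda(L,u))\Psi(L,u)\,dL=q^2X^{-1/2}S_V(K;X).$$
\end{lemma}

\begin{proof}
Write $L=g^{-1}\Zz^2$ with $\det g=1/X$, and $u=g^{-1}U/q^2$, $u^\perp=g^{-1}U^\perp/q$. We choose $U^\perp$ to depend only on $U\bmod q$. Then $F(\Lambda(L,u))$ is \eqref{whit} with $-U/q^2$ in place of $u$. Let $\mathbf f(U)=f(L+\Zz u)$, which is invariant under multiplication of $U$ by units. After unfolding the $\gamma$-sum, we need to compute
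$$\sum_U\Psi(L,u)e\Big(\frac{-rU_2}{q^2}\Big)=\sum_U\mathbf f(U)\,\what\kappa(rU_2^\perp)\,e\Big(\frac{-rU_2}{q^2}\Big),$$
where we substituted $U-qtU^\perp$ for $U$. This vanishes unless $(r,q)=1$.

Averaging over $U\mapsto(1+qz)U$ restricts the sum to $U=a(1,qb)$, for which $U_2^\perp\equiv\bar a$. The sum over $a$ vanishes unless $(b,q)=1$. In that case $\Zz^2+\Zz U/q^2=q^{-1}\mathrm n(\bar b/q)\Zz^2$. By \eqref{kappa} we obtain
$$q\sum_{a,b\in(\Zz/q\Zz)^\times}\what\kappa(r\bar a)e\Big(\frac{-rab}q\Big)f(\mathrm n(-\bar b/q)g)=q^2\sum_{n\ne0}\frac{\lambda_f(|n|)}{|n|^{1/2}}K(nr^2)W_f(\diag(n,1)g).$$
Integration over $\mathrm n(\Zz)\backslash\mathrm n(\Rr)$ matches this $n$ with the one in \eqref{whit}. The remaining integral is $n\,(nr^2/X)^{1/2}V(nr^2/X)$, where the factor $n$ is a Jacobian.
\end{proof}

\subsection{The $q_0$-part}
Let $E$ be a three-dimensional vector space over $\Ff_p$ with a volume form $\det$. Let $x\in E$ and $y\in E^*$ satisfy $y(x)=1$. Each basis $e_1,e_2$ of $\ker y$ with $\det(e_1,e_2,x)=1$ gives a flag
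$$\phi=\big(\langle e_1+x\rangle\subset\langle e_1+x,e_2\rangle\big),$$
and distinct bases give distinct flags. For a function $w$ on $\Pp(\ker y)$ put
$$\iota_{x,y}w(\phi)=p^{-3/2}\sum_{t\in\Ff_p}\kappa_0(t)\,w(\langle e_1+te_2\rangle),$$
and let $\iota_{x,y}w$ vanish on all other flags. All $\ell^2$-norms are taken with counting measure. The next proposition is proved in Section \ref{local}.

\begin{proposition}\label{angles}
\begin{enumerate}
\item For fixed $y$ we have $\|\sum_x\iota_{x,y}w_x\|^2\ll\sum_x\|w_x\|^2$.
\item For $y\ne y'$ we have $\|\iota_{x,y'}^*\iota_{x,y}\|\ll p^{-1/2}$.
\item There are a curve $\mc C\subset\Aa^2_{\Ff_p}$ of degree $O(1)$ and a set $\mc E\subset\Ff_p^2$ of size $O(1)$ with the following property. If $a=y(x')$ and $b=y'(x)$ satisfy $ab\ne1$, then
$$\|\iota_{x',y'}^*\iota_{x,y}\|\lesssim p^{-1}\ \text{ if }(a,b)\notin\mc C,\qquad\|\iota_{x',y'}^*\iota_{x,y}\|\ll p^{-1/2}\ \text{ if }(a,b)\notin\mc E.$$
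\end{enumerate}
\end{proposition}

We may take $\mc E$ to be stable under $(a,b)\mapsto(b,a)$.

Let $\Lambda\subset\Rr^3$ be a lattice and $\phi$ a flag in $\Lambda/p\Lambda$. Let $\Lambda_\phi\subset\Lambda$ be the preimage of the plane of $\phi$. There are exactly $p$ lattices $\Lambda'=\Lambda_\phi+\Zz v/p$, where $v$ lifts a generator of the line of $\phi$. Put
$$F^\sharp(\Lambda,\phi)=p^{-1/2}\sum_{\Lambda'}F(\Lambda').$$
Two distinct $\Lambda'$ are in relative position $\diag(p,1,p^{-1})$. At this element the spherical function of $\varphi$ equals
$$\frac{p^2|\lambda_\varphi(p,1)|^2-(p^2+p+1)}{(p^2+p+1)(p^2+p)}\ll p^{-1}.$$
Expanding the square, we find for every form $F$ of level one in the representation that
\begin{equation}\label{norm}
\int\sum_\phi|F^\sharp(\Lambda,\phi)|^2d\Lambda\ll p^3\|F\|_2^2.
\end{equation}

To a pair $(L,u)$ as in Lemma \ref{period} we attach
$$L_1=L+\Zz pNu,\qquad u_1=pu\bmod L_1,\qquad\Lambda=L_1+\Zz(u_1,p).$$
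Then $[L_1:L]=p$ and $u_1$ has exact order $N$. The vector $x=(0,0,pN)\in\Lambda$ and the linear form $y=(0,0,1/p)\in\Lambda^*$ are primitive, and $y(x)=N$. For any such pair, we write $\iota_{x,y}$ for the map attached to $E=\Lambda/p\Lambda$, $\det_\Lambda$ and $(x/N,y)$.

The lattice $\Lambda(L,u)$ is one of the $\Lambda'$ above, with $\Lambda_\phi=L+\Zz(pu,p)$ and $v=(pu,p)$. Its flag has $e_1\equiv pu$ and $\langle e_2\rangle=L/pL_1$. For fixed $(L_1,u_1)$, the pairs $(L,u)$ correspond in this way bijectively to the pairs $(\phi,\Lambda')$ with $\phi$ given by a basis. Locally at $p$ we may take $u^\perp=\bar q_1^{\,3}e_2/p$. Hence $\Psi(L,u)=p\,\iota_{x,y}w(\phi)$, where for a line $l\subset L_1/pL_1$
\begin{equation}\label{w}
w(l)=q_1^{-1/2}\sum_{t\bmod q_1}\kappa_1(t)f\big(L_1+p^{-1}l+\Zz(u_1+tu_1^\perp)\big),
\end{equation}
and $u_1^\perp$ is defined like $u^\perp$, modulo $q_1$.

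We rescale $\Lambda$ to covolume $1$. Then $L_1$ has covolume $B$, and $(x,y)$ becomes
$$x_0=(0,0,N/B),\qquad y_0=(0,0,B).$$
Let $\mc Y$ be the space of triples $(\Lambda,x,y)$ with $\Lambda$ unimodular, $x\in\Lambda$ and $y\in\Lambda^*$ primitive, and $y(x)=N$. It covers the space of unimodular lattices, and we give it the lifted measure. The pairs $(L_1,u_1)$ form exactly the subset $\mc Y_0$ on which $(x,y)=(x_0,y_0)$. We have shown that
$$\mc P=p^{3/2}\int_{\mc Y_0}\sum_\phi F^\sharp(\Lambda,\phi)\,\iota_{x,y}w(\phi).$$

\subsection{The $q_1$-part}
We say that $\mathbf y=(L_1,u_1)\in\mc Y_0$ lies above the lattice $M=L_1+\Zz q_1u_1$, which has covolume $B/q_1$. Then $\int_{\mc Y_0}=\int dM\sum_{\mathbf y\text{ above }M}$. Let the shortest vector of $M$ have length $(B/q_1)^{1/2}h^{-1}$. We have $h\gg1$, and the set of $M$ with $h\ge h_0$ has measure $O(h_0^{-2})$.

\begin{lemma}\label{sup}
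We have $\|w\|^2\lesssim p\,\omega(h)$, where $\omega(h)=\min(q_1,\,1+\Delta h,\,q^6h^{-10})$.
\end{lemma}

\begin{proof}
The first and third bounds follow from the rapid decay of $f$. For the second, let $j,j'$ denote subgroups of order $q_1$ of $q_1^{-1}M/M$, and put $\Phi(M,j,j')=f(M+j)\ov{f(M+j')}$. By \eqref{w},
$$\|w\|^2=(p+1)\sum_{j,j'}c_j\ov{c_{j'}}\,T_p\Phi(M,j,j').$$
Here $T_p$ is the average over the overlattices of index $p$. The coefficient $c_j$ equals $q_1^{-1/2}\kappa_1(t)$ if $j=\langle u_1+tu_1^\perp\rangle$ and is zero otherwise, so $\sum|c_j|^2\le1$.

The space of triples $(M,j,j')$ has volume $\lesssim q_1^2$. Its components are indexed by $d=|j\cap j'|$ and are isomorphic to $\Gamma_0(q_1^2/d)\backslash\SL_2(\Rr)$. Write $\Phi=\Phi_1+\Phi_0$, where $\Phi_1$ is the mean of $\Phi$ on each component.

The function $\Phi_1$ is a combination, with coefficients $\lesssim1$, of the indicator functions of $d\mid|j\cap j'|$ for $d\mid q_1$. As $\kappa_1\in\mc V_{q_1}$, only $d=q_1$ survives the sum over $j,j'$, and it contributes $\lesssim1$.

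On rotation-invariant functions of mean zero, $T_p$ has norm $\ll p^{-1/2+7/64}\le p^{-3/8}$ \cite{Kim}. We apply this to $\Phi_0$ and its Laplacian. A unit ball around $M$ covers each lattice $O(h^2)$ times, so Sobolev's inequality gives
$$\sum_{j,j'}|T_p\Phi_0(M,j,j')|^2\lesssim h^2q_1^2p^{-3/4}=(\Delta h)^2.$$
We conclude by Cauchy--Schwarz.
\end{proof}

\subsection{Cauchy--Schwarz}
Using a parametrix for a power of an elliptic operator, write
$$F(\Lambda)=\sum_{i=1,2}\int\vartheta_i(g)F_i(g\Lambda)\,dg.$$
The $F_i$ are derivatives of $F$. The $\vartheta_i$ are fixed continuous functions supported in a small neighbourhood of $1\in\SL_3(\Rr)$.

Write $g=\sigma g'$, where $g'$ lies in the stabilizer $\SL_2(\Rr)$ of $(x_0,y_0)$ and $\sigma$ lies in a local section $\Sigma$ of $\SL_3(\Rr)/\SL_2(\Rr)$. The map $(\sigma,\mathbf y)\mapsto\sigma\mathbf y$ is a measure-preserving injection of $\Sigma\times\mc Y_0$ into $\mc Y$. Absorbing the integral over $g'$ into $w$, we find that $\mc P$ is a sum of two terms
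$$p^{3/2}\int\sum_\phi F_i^\sharp(\Lambda,\phi)\Theta(\Lambda,\phi)\,d\Lambda,\qquad\Theta(\Lambda)=\sum_{(x,y)}\iota_{x,y}w_{\Lambda,x,y}.$$
Here $w_{\Lambda,x,y}$ vanishes outside $\Sigma\mc Y_0$, and at $\sigma\mathbf y$ it satisfies the bound of Lemma \ref{sup} for $\mathbf y$. By \eqref{norm} and Lemma \ref{period}, the estimate \eqref{goal} will follow from
\begin{equation}\label{goal2}
\int\|\Theta(\Lambda)\|^2d\Lambda\lesssim pN^2T.
\end{equation}

A \emph{neighbour} of $\mathbf y=(\Lambda,x,y)\in\mc Y_0$ is a pair $(x',y')$ with $(\Lambda,x',y')\in\mc Y$, $|x'-x|\le|x|/2$ and $|y'-y|\le|y|/2$. Its invariants are
$$\alpha=y'(x),\qquad\beta=y(x'),\qquad D=N^2-\alpha\beta.$$
The integers $\alpha,\beta$ lie in $[N/2,3N/2]$. As $N\le p^{3/4}$, they are determined by $(a,b)=(\beta/N,\alpha/N)\in\Ff_p^2$. Call $(\alpha,\beta)$ \emph{special} if $D=0$ or $(a,b)\in\mc E$. There are $\lesssim1$ special pairs.

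Let $\mathfrak m$ be the number of neighbours $(x',y)$ with $x'\equiv x\bmod p$. Let $\mathfrak n$ be the number of $y'\ne y$ that occur in a neighbour with $x'\ne x$ and special invariants. We claim that
\begin{equation}\label{schur}
\int\|\Theta\|^2\lesssim p\int\omega(h)\sum_{\mathbf y\text{ above }M}\Big(\mathfrak m(1+\mathfrak n)+{\sum}'\|\iota_{x',y'}^*\iota_{x,y}\|\Big)dM,
\end{equation}
where $\sum'$ runs over the neighbours with $y'\ne y$ that have either $x'=x$ or non-special invariants.

To see this, expand $\|\Theta(\Lambda)\|^2$. Since $\Sigma$ is small, any two pairs that occur become neighbours after translation by $\sigma^{-1}$. For the terms corresponding to $\sum'$ we use $2\|w\|\|w'\|\le\|w\|^2+\|w'\|^2$. The terms with $y=y'$ give the weight $\mathfrak m$, by Proposition \ref{angles}(1).

We group the other terms according to $(y,y',\alpha,\beta)$. In each group the conditions $y'(x)=\alpha$ and $y(x')=\beta$ are separate. So $(x,x')$ runs over a product of two sets, minus the pairs with $x=x'$. Add these pairs back, at the cost of a weight $O(1)$, and apply Cauchy--Schwarz and Proposition \ref{angles}(1). Each pair $(x,y)$ occurring in the group receives a weight $O(\mathfrak m)$. This proves \eqref{schur}.

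\subsection{Counting neighbours}
Fix $M$. Let $\mc N(\alpha,\beta)$ count the triples $(\mathbf y,x',y')$, where $\mathbf y$ lies above $M$ and $(x',y')$ is a neighbour with invariants $\alpha,\beta$ such that $x'\ne x$ and $y'\ne y$. Let $\mc N^*(\alpha,\beta)$ count the pairs $(\mathbf y,y')$ that occur in these triples. Put $m=\min((\alpha,N),q_1(\beta,N))$.

\begin{lemma}\label{count}
We have $\mc N\lesssim N^2h^2$ and $\mc N^*\lesssim N^2(1+hY/N)$. If $D\ne0$, then also
$$\mc N\lesssim N^2(1+hY/N+hm/Y).$$
The number of triples with $x'=x$ and $y'\ne y$ is $\lesssim N(B^3+hY)$, and this bound gains a factor $p^{-1}$ if we require $y'\equiv y\bmod p$. Finally, $\mathfrak m\ll1+N^2h/(Yq_1p)$.
\end{lemma}

\begin{proof}
Identify $M$ with $\Zz^2$ by a reduced basis, and put $u'=q_1u_1\in M/q_1L_1$. Write $x'=(v/q_1,\beta/B)$ and $y'=(\xi/q_1,\alpha B/N)$. Then $v,\xi\in\Zz^2$, and
\begin{gather}
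v\equiv\beta u'\bmod q_1L_1,\qquad\xi(L_1)\subset q_1\Zz,\qquad\xi(u')\equiv-\alpha\bmod N,\label{cong}\\
\xi_1v_1+\xi_2v_2=D,\qquad v_1\ll\frac{N^2h}Y,\quad v_2\ll\frac{N^2}{Yh},\quad\xi_1\ll\frac Yh,\quad\xi_2\ll Yh.\notag
\end{gather}
By primitivity, $v=0$ means $x'=x$ and $\xi=0$ means $y'=y$. Let $d=(v_1,v_2,N)$ and $d'=(\xi_1,\xi_2,N)$. Then \eqref{cong} forces $d\mid\beta$ and $d'\mid\alpha$.

We first count the $\mathbf y$ compatible with given $v,\xi,\alpha,\beta$. At a prime $\varpi\mid q_1$, the point $\mathbf y$ is given by three data:
\begin{itemize}
\item the vector $\bar u=u'\bmod\varpi M$;
\item the linear form $\eta$ on $M/\varpi M$ that vanishes on $L_1$ and has $\eta(\bar u)=1$;
\item one of $\varpi$ lifts $u'$ of $\bar u$.
\end{itemize}
If $\varpi\nmid v$, then $v$ determines $\bar u$, and it determines the lift once $\eta$ is known. If $\varpi\parallel v$, it confines $\eta$ to an affine line. The same holds for $\xi$ with the roles of $\bar u$ and $\eta$ exchanged. On a product of two affine lines, the equation $\eta(\bar u)=1$ does not hold identically, so it has at most $2\varpi$ solutions. It follows that at most $Nd'$ points $\mathbf y$ are compatible with $\xi$, at most $q_1d^2$ with $v$, and $\lesssim dd'$ with both.

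Suppose that $\xi_1v_1\xi_2v_2\ne0$. Then $\xi_1v_1$ is a non-zero multiple of $dd'$ of size $O(N^2)$, and its value leaves $\lesssim1$ choices for $(v,\xi)$. These solutions contribute $\lesssim N^2$ to $\mc N$. We turn to the other solutions with $v,\xi\ne0$.

If $D=0$, then $v$ and $\xi$ each have a single non-zero coordinate. The contribution is $\lesssim(N^2h/Y)(Yh)$ to $\mc N$ and $\lesssim NYh$ to $\mc N^*$.

If $D\ne0$, then $\xi_iv_i=D$ for one index $i$. This leaves $\lesssim1$ choices for $\xi_i,v_i$, and shows that $d\ll N^2h/Y$ and $d'\ll Yh$. For the other index $j$ there are three cases.
\begin{itemize}
\item If $\xi_j=v_j=0$, the contribution is $\lesssim N^2$.
\item If $\xi_j\ne0=v_j$, it is $\lesssim Yh\min(N^2h/Y,N)$.
\item If $v_j\ne0=\xi_j$, it is $\lesssim(N^2h/Y)\min(Yh,m)$ for $\mc N$, and $\lesssim N^2$ for $\mc N^*$.
\end{itemize}
This proves the first three bounds.

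If $v=0$, then $\alpha=N$, which forces $q_1\mid\xi$. The sum of $Nd'$ over such $\xi\ne0$ is $\lesssim N(Y^2/q_1+Yh)$. The condition $p\mid\xi$ replaces $Y$ by $Y/p$. Lastly, the neighbours counted by $\mathfrak m$ have $pq_1\mid v$, and $N^2/(Yq_1p)\le1$.
\end{proof}

\subsection{Bounding $S_V(K;X)$: conclusion}
By the third bound in $\omega(h)$, we may restrict \eqref{schur} to $h\le q^{O(1)}$. On this range $\int h^2dM\lesssim1$. So it suffices to bound the integrand by $\lesssim N^2h^2T$. We use Lemma \ref{count} and \eqref{ineq} throughout.

\emph{The term $\mathfrak m(1+\mathfrak n)$.} We have $\omega(h)\mathfrak m\ll1+h(\Delta+N^2/(Yp))$, and the sum of $1+\mathfrak n$ over $\mathbf y$ is $\lesssim N^2\min(h^2,1+hY/N)$. The product is
$$\lesssim N^2h^2\Big(1+\Big(\Delta+\frac{N^2}{Yp}\Big)\Big(1+\frac YN\Big)\Big)\ll N^2h^2T.$$

\emph{The neighbours with $x'=x$.} By Proposition \ref{angles}(1) and (2), they contribute
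$$\lesssim(1+\Delta h)p^{-1/2}N(B^3+hY)\ll N^2h^2T^{1/2}.$$

\emph{Non-special invariants.} Here $D\ne0$, so
$$\omega(h)\mc N(\alpha,\beta)\lesssim N^2h^2J(\alpha,\beta),\qquad J=1+\Delta Y/N+\Delta m/Y.$$
We have to sum $J$, weighted by the operator norm, over $(\alpha,\beta)$.
\begin{itemize}
\item If $p\mid D$, we bound the norm by $O(1)$. Each $D$ arises from $\lesssim1$ pairs, and $m\le(D,N)$. The total is $\lesssim p^{-1}N^2(1+\Delta Y/N)\ll T$.
\item If $p\nmid D$ and $(a,b)\notin\mc C$, the norm is $\lesssim p^{-1}$. Using $m\le(\alpha,N)$ we get the same total.
\item If $p\nmid D$ and $(a,b)\in\mc C$, the norm is $\ll p^{-1/2}$. All but $O(1)$ values of $\alpha$ allow only $O(1)$ values of $\beta$, and for these we use $m\le(\alpha,N)$. For the other $\alpha$ we use $m\le q_1(\beta,N)$. The total is $\lesssim p^{-1/2}N(1+\Delta Y/N+\Delta q_1/Y)\ll T^{7/8}$.
\end{itemize}
This proves \eqref{goal2}, and with it Theorem \ref{main}.\qed

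\section{Proof of Proposition \ref{angles}}\label{local}

We work over all finite extensions $k$ of $\Ff_p$, with the standard additive character $\psi$. Define $K$ and $\kappa$ on $k$ by the analogues of \eqref{flat} and \eqref{kappa}, and define $\iota_{x,y}$ with $|k|$ in place of $p$. Put
$$\kappa^*(t)=\kappa(-1/t),\qquad H=\what\kappa,\qquad H^*=\what{\kappa^*}.$$
All these functions vanish at $0$ and have sum zero.

We regard a flag as a point $v$ on a line $\eta$ of $\Pp(E)$, and $w$ as a function on $\Pp(E/kx)$. Then $\iota_{x,y}w$ vanishes if $y(v)=0$, and otherwise
\begin{equation}\label{iota}
\iota_{x,y}w(v,\eta)=|k|^{-3/2}\sum_{v'\in\eta,\ y(v')\ne0}\kappa\Big(\frac{\det(v,v',x)}{y(v)y(v')}\Big)w(v'\bmod x).
\end{equation}
The sum of \eqref{iota} over the points of a line is zero, and so is the sum over the lines through a point. Hence $\iota_{x,y}$ takes values in the Steinberg representation of $\SL_3(k)$, which is irreducible of dimension $|k|^3$.

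There is also a duality. Passing to annihilators sends the flag attached to $(x,y;e_1,e_2)$ to the flag of $E^*$ attached to $(y,x;-e_1^*,-e_2^*)$. It sends $\langle e_1+te_2\rangle$ to $\langle e_1^*-t^{-1}e_2^*\rangle$. So exchanging $x$ and $y$ amounts to exchanging $\kappa$ and $\kappa^*$.

\subsection{Proof of (1) and (2)}
Use the affine plane $y=1$ with origin $x$. A flag is then a point $v$ and a direction, and $\iota_{x+u,y}$ is the translate of $\iota_{x,y}$ by $u\in\ker y$. We take the Fourier transform in $v$. At the frequency $\zeta=(1,0)$ and the direction $(1,\sigma)$, parametrizing lines by their intercept $j$, it equals
$$|k|^{-2}\sum_{j,z\ne0}H(1/j)\psi(z)w(\sigma+j/z).$$
It vanishes at the direction $\ker\zeta$. By \eqref{kappa}, this operator on $w$ is $|k|^{-1}\sum_{n\ne0}K(n)P_{\zeta,n}$, where $P_{\zeta,n}$ is the orthogonal projection onto the function $\sigma\mapsto\psi(-n\sigma)$. By $\SL_2(k)$-equivariance the same formula holds for every $\zeta\ne0$, with conjugate projections. The frequency $0$ does not occur. As $K$ is bounded, (1) follows from Plancherel's formula.

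By duality, (2) will follow if we show that $\|\iota_{x,y}^*\iota_{x+u,y}\|\ll|k|^{-1/2}$ for $u\ne0$, using only that $K$ has bounded mean square. We may take $u=(0,1)$. The operator is
$$|k|^{-2}\sum_n|K(n)|^2P_n,\qquad P_n=\sum_{\zeta\ne0}\psi(\zeta_2)P_{\zeta,n}.$$
The operator $P_n$ kills constants and commutes with translations of $\sigma$. Its eigenvalue on the translation-invariant function of sum zero is $O(1)$. Its eigenvalue on $\psi(m\sigma)$, for $m\ne0$, is
$$\sum_{c\ne0}\psi(c)\Kl_2(\pm mn/c^2)^2+O(1).$$
This is $O(|k|^{1/2})$ by Deligne's theorem, because the Kloosterman factor is tame at $c=\infty$. This proves (2).

\subsection{Computation of the matrix entries}
Assume that $ab\ne1$, and write $A_{a,b}=\iota_{x',y'}^*\iota_{x,y}$. Choose $e_0\in\ker y\cap\ker y'$ with $\det(e_0,x',x)=1$, and use the affine coordinates $v=e_0+sx'+s'x$. Then $y(v)=s'+as$ and $y'(v)=s+bs'$. Let $A_{a,b}(m,m')$ be the matrix coefficient of $A_{a,b}$ between $w_m=|k|^{-1/2}\psi(ms)$ and $w'_{m'}=|k|^{-1/2}\psi(m's')$. Define
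\begin{equation}\label{Z}
Z(\xi_1,\xi_2)=\frac1{|k|}\sum_{z,z'\ne0}\kappa(z'-z)\psi\Big(\frac{\xi_1}z-\frac{\xi_2}{z'}\Big)=|k|^{-1/2}\sum_nH(n)\Kl_2(n\xi_1)\Kl_2(n\xi_2).
\end{equation}

We insert $w_m$ in \eqref{iota} and sum over the values of $y(v)$ and $y(v')$. This shows that the Fourier transform of $\iota_{x,y}w_m$ against $\psi(-\zeta s-\zeta's')$ is supported on $\zeta-a\zeta'=m$. At a direction $(1,\sigma)$ with $\sigma\ne-a$ it equals
$$|k|^{-1}Z\Big(\frac m{(\sigma+a)^2},\frac\nu{(\sigma+a)^2}\Big),\qquad\nu=\zeta+\sigma\zeta'.$$
For $m\zeta'\ne0$ this is $|k|^{-1}R(\zeta'^2/m,m/\nu)$, where
$$R(\mu,u)=Z\Big(\frac{\mu u^2}{(1-u)^2},\frac{\mu u}{(1-u)^2}\Big).$$
The last formula holds for all $\sigma\in\Pp^1(k)$ if we put
$$R(\mu,0)=0,\quad R(\mu,1)=|k|^{-1/2}\sum_zH(z^2/\mu)\psi(-z),\quad R(\mu,\infty)=Z(\mu,0)=-|k|^{-1/2}H^*(\mu).$$
Note that $\sum_\mu|R(\mu,1)|^2\ll|k|$ by Plancherel. Let $\what R(\mu,\theta)$ be the Fourier transform in $u\in k$. The sum over all directions is zero, so $\what R(\mu,0)=|k|^{-1}H^*(\mu)$.

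The same formulas hold for $\iota_{x',y'}w'_{m'}$, with the two coordinates exchanged and $\kappa(-t)$ in place of $\kappa(t)$. So only one frequency contributes to $A_{a,b}(m,m')$, namely the solution of $m=\zeta-a\zeta'$, $m'=\zeta'-b\zeta$. Assume that $mm'\zeta\zeta'\ne0$, and put
\begin{equation}\label{param}
\mu=\zeta'^2/m,\quad\mu'=-\zeta^2/m',\quad r=m/\zeta,\quad r'=m'/\zeta',\quad\rho=-r'/r.
\end{equation}
The value of \eqref{iota} at the point at infinity of a line is minus the sum over its affine points. So the flags at infinity contribute $|k|$ times the term $\nu=0$. With $z=\zeta/\nu$ we get
$$|k|^2A_{a,b}(m,m')=\sum_{z\in k}R(\mu,rz)\ov{R(\mu',r'(1-z))}+(|k|+1)R(\mu,\infty)\ov{R(\mu',\infty)}.$$
Therefore
\begin{equation}\label{entry}
\begin{gathered}
A_{a,b}(m,m')=|k|^{-3/2}\mathfrak C(\mu,\mu',\rho,r')+O\big(|k|^{-2}|H^*(\mu)H^*(\mu')|\big),\\
\mathfrak C(\mu,\mu',\rho,r')=|k|^{-1/2}\sum_{\theta\ne0}\what R(\mu,\rho\theta)\ov{\what R(\mu',\theta)}\psi(r'\theta).
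\end{gathered}
\end{equation}

\subsection{The correlation sheaf}
In this subsection and the next, $p$ is fixed and $|k|\to\infty$. Let $S$ be a smooth variety of dimension $n$. Let $\mc G$ be a geometrically simple perverse sheaf on $S$, pure of weight $n$. We say that $\mc G$ \emph{represents} a family of functions $g$ on the sets $S(k)$ if
$$\sum_{S(k)}|g-\epsilon_kt_{\mc G}|^2=o(|k|^n)\quad\text{for some }|\epsilon_k|=1.$$
Then $\sum|g|^2\sim|k|^n$, and any proper closed subset of the support of $\mc G$ carries only $o(|k|^n)$ of this mass \cite{BBD,De}.

Being represented is preserved by external products, by complex conjugation (Verdier duality $\mathrm D$), and by partial Fourier transforms \cite{La}. It is also preserved by restriction to an open set carrying almost all the mass, and by extension by zero (intermediate extension).

The function $K$ is represented by $\mc F[1]$, so $\kappa,\kappa^*,H,H^*$ are all represented. If the sheaf of $H$ is punctual, then $\kappa$ is essentially an additive character, and $H^*$ is essentially a Kloosterman sum. So by duality we may assume that \emph{the sheaf of $H$ is not punctual}.

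The function $H(n)\Kl_2(n\xi)$ on $\Gm^2$ is an external product after a change of variables. Put
$$G(\xi,z)=|k|^{-1/2}\sum_nH(n)\Kl_2(n\xi)\psi(-nz).$$
Then $G(\xi,0)=H^*(\xi)$ and $Z(\xi_1,\xi_2)=|k|^{-1/2}\sum_{z\ne0}G(\xi_1,z)\psi(-\xi_2/z)$. So $G$ and $Z$ are represented on $\Gm\times\Aa^1$, say by $\mc G$ and $\mc Z$.

By \eqref{Z}, the matrix $Z$ has operator norm at most $|k|^{1/2}\|H\|_\infty=o(|k|)$, while its Hilbert--Schmidt norm is $\sim|k|$. It is therefore not close to a matrix of rank one, and
\begin{equation}\label{Znot}
\mc Z\text{ is not geometrically an external product.}
\end{equation}

We say that a simple perverse sheaf \emph{survives} on a divisor if it has full support and a non-zero stalk at the generic point of the divisor. That stalk is then the space of inertia invariants.

\begin{lemma}\label{survive}
The functions $R$ and $\what R$ are represented by sheaves $\mc R$ and $\what{\mc R}$ on $\Gm\times\Aa^1$. The sheaves $\mc Z$ and $\mc R$ have full support, and $\what{\mc R}$ survives on $\theta=0$.
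\end{lemma}

\begin{proof}
We use the following observation. Suppose that a simple perverse sheaf on $\Gm\times\Aa^1$ has full support and non-zero inertia invariants along $\Gm\times\{\infty\}$. Suppose also that its Fourier transform is not supported on $\Gm\times\{0\}$. Then the Fourier transform survives on $\Gm\times\{0\}$. Indeed, the constituents on the geometric generic fibre over $\Gm$ are conjugate, by Clifford's theorem, so none of them is constant. The invariants at $\infty$ therefore inject into $H^1_c(\Aa^1,\cdot)$, which is the stalk in question.

We first show that $\mc Z$ survives on $\xi_2=0$. Suppose that the sheaf of $H^*$ is not punctual. Outside a finite set, the trace function of $\mc G$ on $z=0$ is the Kloosterman transform of the trace function representing $H$, up to a unit and an error $O(|k|^{-1/2})$. So it is close to $H^*$ in mean square, and $\mc G$ survives on $z=0$. We now apply the observation to $G(\xi,1/z)$.

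If the sheaf of $H^*$ is punctual, we may replace $\kappa(t)$ in \eqref{Z} by $\psi(c/t)$ for some $c\ne0$. Substitute $z=tu$ and $z'=t(1+u)$, and sum over $t$. Generically, and up to $O(|k|^{-1})$, the result is the quadratic character of $(c+\xi_1-\xi_2)^2-4c\xi_1$. So $\mc Z$ is lisse and non-zero at the generic point of $\xi_2=0$.

The change of variables from $(\xi_1,\xi_2)$ to $(\mu,u)$ is birational, and it identifies the divisors $\xi_2=0$ and $u=\infty$. The values of $R$ at $u=0,1$ and of $\what R$ at $\theta=0$ carry negligible mass. A second use of the observation completes the proof.
\end{proof}

The function $\what R(\mu,\rho\theta)\ov{\what R(\mu',\theta)}$ on $\rho\theta\ne0$, extended by zero, is represented by a sheaf $\mc T$ on $\Gm^2\times\Aa^2$. On $\theta\neq0$ this sheaf is $\what{\mc R}\boxtimes\mathrm D\what{\mc R}$ in the coordinates $(\mu,\rho\theta;\mu',\theta)$. Its Fourier transform $\mc S$ in $\theta$ represents $\mathfrak C$.

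Let $i$ be the inclusion of $\rho=0$. By Lemma \ref{survive}, the perverse sheaf $i^*\mc T[-1]$ has a geometric constituent $\mc M\boxtimes\mathrm D\what{\mc R}$, where $\mc M$ has full support on $\Gm$. The Fourier transform is exact and commutes with $i^*$. Hence $\mc S$ survives on $\rho=0$, and
\begin{equation}\label{limit}
\mc M(\mu)\boxtimes\mathrm D\mc R(\mu',r')\ \text{ is a constituent of }\ i^*\mc S[-1].
\end{equation}

The map \eqref{param} is generically \'etale of degree $3$. Pulling back $\mc S$, we obtain a non-zero lisse sheaf $\mc L$, pure of weight $0$, on a dense open set of the $(a,b,m,m')$-space. Let $A'_{a,b}$ be the matrix with entries $\epsilon_k|k|^{-3/2}t_{\mc L}$ on this set and $0$ elsewhere. We write $\|\cdot\|_j$ for the Schatten norms.

We have $\|\iota_{x,y}\|_2^2\sim|k|$. By Schur orthogonality in the Steinberg representation, the mean of $\|\iota_{x',y'}^*\iota_{x,y}\|_2^2$ over the $|k|^2(|k|^3-1)$ pairs $(x',y')$ is $\sim|k|^{-1}$. Each $(a,b)$ with $ab\ne1$ arises from $|\SL_2(k)|$ pairs. Therefore
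$$\sum_{ab\ne1}\|A_{a,b}\|_2^2\le(1+o(1))|k|.$$
By \eqref{entry}, the mean square of $t_{\mc L}$ is at most $1+o(1)$. So $\mc L$ is geometrically irreducible, its mean square tends to $1$, and it accounts for all the mass:
\begin{equation}\label{approx}
\sum_{ab\ne1}\|A_{a,b}-A'_{a,b}\|_2^2=o(|k|).
\end{equation}

\subsection{Cancellation in the fourth moment}

\begin{lemma}\label{fourth}
We have $\sum_{a,b}\|A'_{a,b}\|_4^4=o(1)$.
\end{lemma}

\begin{proof}
The sum equals
$$|k|^{-6}\sum_{a,b,m_1',m_2'}\Big|\sum_mt_{\mc L}(a,b,m,m_1')\ov{t_{\mc L}(a,b,m,m_2')}\Big|^2.$$
Suppose that it does not tend to zero. By Deligne's theorem, the two sheaves in $m$ then share a geometric constituent $\mc F_1$ for generic $(a,b,m_1',m_2')$. Keep $m_2'$ fixed and vary $m_1'$. The $\mc F_1$-isotypic part gives a subsheaf $\mc F_1\boxtimes\mc F_2$ of $\mc L$ on a geometric generic fibre over the $(a,b)$-plane. By Clifford's theorem, $\mc L$ is a direct sum of external products on that fibre. So it is there a direct summand of $\mc L_1\boxtimes\mc L_2$, where $\mc L_1,\mc L_2$ are its restrictions to a horizontal and a vertical line.

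We now degenerate the fibre. Put
$$a=-a_0\tau^{-2},\quad b=\tau^{-1},\quad m=m_0\tau^{-4},\quad m'=m_0'\tau^{-2},\quad\zeta=\zeta_0\tau^{-1},\quad\zeta'=\zeta_0'\tau^{-2}.$$
Then $m_0=a_0\zeta_0'+\tau^3\zeta_0$ and $m_0'=\zeta_0'-\zeta_0$, and \eqref{param} becomes
$$\mu=\zeta_0'^2/m_0,\qquad\mu'=-\zeta_0^2/m_0',\qquad r'=m_0'/\zeta_0',\qquad\rho=-\tau^3r'\zeta_0/m_0.$$
The divisor $\tau=0$ thus dominates $\rho=0$. On it we have $\mu=m_0/a_0^2$ and $R(\mu',r')=Z(-m_0',-m_0/a_0)$. By \eqref{limit}, the inertia invariants of $\mc L$ along $\tau=0$ generically have the subquotient
\begin{equation}\label{sub}
\mc M(m_0/a_0^2)\otimes\mathrm D\mc Z(-m_0',-m_0/a_0).
\end{equation}

Consider nearby cycles on the $(m_0,m_0')$-plane over $\ov{\Ff_p(a_0)}[[\tau]]$. The inertia invariants embed in $R^0\Psi(\mc L)$. This sheaf depends only on the geometric generic fibre. So it is generically a summand of
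$$R^0\Psi(\mc L_1\boxtimes\mc L_2)=R^0\Psi(\mc L_1)\boxtimes R^0\Psi(\mc L_2),$$
where we use Gabber's theorem that nearby cycles commute with external products \cite[Th.~4.7]{Il}. Hence the monodromy of \eqref{sub} factors through the product of the Galois groups of the two lines. Since $\mc M$ depends on $m_0$ alone, the same holds for $\mc Z$. This contradicts \eqref{Znot}.
\end{proof}

\subsection{Proof of (3)}
We now restore uniformity in $p$. Call a family of functions \emph{constructible} if it is obtained from $t$ (as in \eqref{flat}), $\bar t$, $\psi$ and $|k|^{-1/2}$ by a bounded number of the following operations: sums, differences, products, pullbacks, and sums over fibres. All varieties and morphisms must have bounded degree.

Such a family is the trace function of a complex that is mixed with integer weights \cite[3.3.10]{De}. By quantitative sheaf theory \cite[\S6]{SFFK}, its stalks have bounded dimension, and its cohomology sheaves are lisse on the strata of a partition into $O(1)$ smooth irreducible subvarieties of degree $O(1)$. These bounds do not depend on $p$.

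On a stratum $S$, write the family $g$ as an integer combination of trace functions of distinct irreducible lisse sheaves. These sheaves are pure. If $g\neq0$ on $S$, let $w_S\in\Zz$ be the largest weight that occurs. Then
$$g\ll|k|^{w_S/2}\text{ on }S(k),\qquad\sum_{S(k)}|g|^2\ne o(|k|^{w_S+\dim S}).$$
The second statement follows from Deligne's orthogonality relations, averaged over the degree of $k$. For $j\in\Zz$ we deduce two principles.
\begin{itemize}
\item[(i)] If $g=o(|k|^j)$ at all but a proportion $o(1)$ of the points of $S(k)$, then this holds at every point of $S(k)$.
\item[(ii)] If $\sum|g|^2=o(|k|^{j+1})$, then $\sum|g|^2\ll|k|^j$ for all $k$, with a constant independent of $p$.
\end{itemize}

By \eqref{iota}, the entries of $A_{a,b}$ in the bases of delta functions are constructible. Choose a stratification of $\{ab\ne1\}$ adapted to $\|A_{a,b}\|_2^2$ and $\|A_{a,b}\|_4^4$. Let $\mc C$ be a curve of bounded degree containing the non-open strata, and let $\mc E$ be the set of rational points of the strata of dimension $0$.

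Fix $(a,b)\in\Ff_p^2$ with $ab\neq1$, and write $A=A_{a,b}$. The quantity $\|A\|_{2j}^{2j}$ is the sum of the squared moduli of the entries of the $j$-fold product $AA^*A\cdots$. So (ii) applies to it, with constants depending on $j$.

We have $\|A'_{a,b}\|_2^2\ll|k|^{-1}$ everywhere. By \eqref{approx}, $\|A_{a,b}\|_2^2=o(1)$ at almost all points of any stratum of positive dimension. If $(a,b)\notin\mc E$, then (i) and (ii) give $\|A\|_2^2\ll|k|^{-1}$. This is the second bound in (3).

By \eqref{approx} and Lemma \ref{fourth}, $\|A_{a,b}\|_4^4=o(|k|^{-2})$ at almost all points of the open stratum. If $(a,b)\notin\mc C$, then (i) and (ii) give $\|A\|_4^4\ll|k|^{-3}$. In particular $\|A\|^2\ll|k|^{-3/2}$. Suppose that $\|A\|_{2j}^{2j}\ll|k|^{1-2j}$ for some $j\ge2$. Then
$$\|A\|_{2j+2}^{2j+2}\le\|A\|^2\|A\|_{2j}^{2j}\ll|k|^{-2j-1/2},$$
and (ii) improves this to $|k|^{-2j-1}$. By induction, taking $k=\Ff_p$, we get $\|A\|\ll_jp^{-1+1/(2j)}$ for every $j$. This completes the proof.\qed

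\end{document}
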